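\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Schubert Support of an Irreducible Variety is Shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Schubert classes occurring in the class of any irreducible subvariety of a flag variety $G/P$ generate a vertex decomposable, hence shellable, ideal of the Bruhat order. We deduce this from a theorem on finite Coxeter groups whose hypothesis generalizes the matroid axiom.
\vspace{.2cm}

\noindent
\textbf{Keywords:} Bruhat order, weak order, shellability, vertex decomposability, Schubert calculus, matroid.\\
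\noindent
\textbf{MSC: 05E45, 14M15, 20F55}
\end{abstract}

\section{\textbf{Introduction}}

Let $Q$ be a finite poset, and let $\Delta(Q)$ be its order complex, whose faces are the chains of $Q$. Following Provan and Billera \cite{PB}, a pure simplicial complex of dimension $D$ is {\em vertex decomposable} if it is a simplex, or if it has a vertex such that
\begin{enumerate}
\item[(1)] the deletion of the vertex is vertex decomposable of dimension $D$, and
\item[(2)] the link of the vertex is vertex decomposable of dimension $D-1$.
\end{enumerate}
Such a complex is shellable. We apply both terms to $Q$ when they apply to $\Delta(Q)$.

The Borel orbits in a Schubert variety form a shellable poset, by work of Edelman \cite{Edelman}, Proctor \cite{Proctor}, and Bj\"orner and Wachs \cite{BW82}. Can \cite{Can} proved the corresponding statement for the rook monoid, which indexes the orbits of a Borel subgroup of $GL_n\times GL_n$ on matrices. In each of these theorems the variety is both irreducible and Borel stable. Irreducibility cannot simply be dropped, since every simplicial complex is encoded by a union of Schubert varieties in a product of projective lines. The purpose of this paper is to show that, in flag varieties, Borel stability can be dropped.

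Let $G$ be a connected reductive group over an algebraically closed field, and let $P$ be a parabolic subgroup. The Schubert varieties $X_x\subseteq G/P$ are indexed by a subset $W^P$ of the Weyl group. A closed irreducible subvariety $Y\subseteq G/P$ has a class
\[
[Y]=\sum_{x\in W^P,\ \ell(x)=\dim Y} c_x\,[X_x],\qquad c_x\in\mathbb Z_{\geq 0},
\]
in the Chow ring. Its {\em Schubert support} is the order ideal
\[
I(Y)=\{z\in W^P:\ z\leq x \text{ for some $x$ with } c_x\neq 0\}.
\]
This is the poset of Borel orbits in any Borel stable degeneration of $Y$. Our first main result is the following.

\begin{Theorem}\label{T:geometric}
For every closed irreducible subvariety $Y\subseteq G/P$, the poset $I(Y)$ is vertex decomposable of dimension $\dim Y$. In particular, it is shellable.
\end{Theorem}

Nothing is assumed about the multiplicities $c_x$, the singularities or symmetries of $Y$, or the characteristic. The theorem therefore applies to sets for which no explicit description is available. Write $\sigma_x$ for the Schubert class dual to $[X_x]$.

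\begin{Corollary}\label{C:applications}
The following posets are vertex decomposable.
\begin{enumerate}
\item The set of all $(x_1,\dots,x_k)\in (W^P)^k$ with $\sigma_{x_1}\cdots\sigma_{x_k}\neq 0$, for any $k\geq 1$.
\item The set of partitions $\lambda$ with $\det(c_{\lambda_i+j-i}(E))\cap[Z]\neq 0$, ordered by inclusion, for any globally generated vector bundle $E$ on an irreducible projective variety $Z$.
\item Over $\mathbb C$, for fixed $k\geq 3$ and a fixed effective curve class, the set of $(x_1,\dots,x_k)\in(W^P)^k$ such that general Schubert varieties of classes $\sigma_{x_1},\dots,\sigma_{x_k}$ are all met by some genus zero stable map of that class.
\end{enumerate}
\end{Corollary}

Theorem~\ref{T:geometric} rests on a combinatorial result. Let $W$ be a finite Coxeter group with Bruhat order $\leq$ and left weak order $\leq_L$. For a nonempty Bruhat order ideal $I\subseteq W$ and $w\in W$, put
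\[
I_w=\{x\in I:\ x\leq_L w\},
\]
ordered by the Bruhat order. We call $I$ {\em hereditarily pure} if, for each $w$, all maximal elements of $I_w$ have the same length. When $W=(\mathbb Z/2)^n$, this says exactly that $I$ is the family of independent sets of a matroid. Our second main result is the following.

\begin{Theorem}\label{T:combinatorial}
For a nonempty Bruhat order ideal $I$ of a finite Coxeter group, the following are equivalent:
\begin{enumerate}
\item $I$ is hereditarily pure;
\item $I_w$ is vertex decomposable for every $w$;
\item $\Delta(I_w)$ is pure and shellable for every $w$.
\end{enumerate}
\end{Theorem}

Two cases of Theorem~\ref{T:combinatorial} are classical. If $I$ has a greatest element, it follows from the work of Bj\"orner and Wachs on generalized quotients \cite{BW88}, together with \cite[Theorem 11.6]{BW97}. For $W=(\mathbb Z/2)^n$, it follows from the vertex decomposability of matroids \cite{PB}. On minuscule quotients, where the two orders agree, our axiom becomes the supermatroid axiom of \cite{DIW}.

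The closest geometric result is due to Brion \cite{Brion}: if every $c_x$ is $0$ or $1$, then $Y$ degenerates to a Cohen-Macaulay union of Schubert varieties. For products of projective spaces, Castillo, Cid-Ruiz, Li, Monta\~no and Zhang \cite{CCLMZ} showed that $I(Y)$ is a discrete polymatroid. Theorem~\ref{T:geometric} gives necessary conditions, in every Lie type, for a class to be represented by an irreducible subvariety; see \cite{HHMWW} for that problem.

Section~\ref{S:background} collects the facts that we need. In Section~\ref{S:folding} we construct two retractions of an interval of the weak order and state the inductive form of Theorem~\ref{T:combinatorial}. The main results are proved in Section~\ref{S:proofs}. Section~\ref{S:final} draws topological consequences and records what remains open.

\section{\textbf{Background}}\label{S:background}

\subsection{Flag varieties and Schubert supports}

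Fix opposite Borel subgroups $B,B^-$ with $B\subseteq P$, and let $W^P$ be the set of minimal coset representatives in $W/W_P$. For $x\in W^P$, let $X_x$ and $X^x$ be the closures of $BxP/P$ and $C^x=B^-xP/P$. The cell $C^x$ is an affine space of codimension $\ell(x)$, and $X^x=\bigsqcup_{y\geq x}C^y$. The classes $\sigma_x=[X^x]$ form the basis dual to the $[X_x]$.

The next lemma is a standard consequence of Kleiman's theorem \cite{Kleiman}; arguments of this kind are used in \cite{Brion}.

\begin{Lemma}\label{L:support}
Let $f:Z\to G/P$ be a morphism from an irreducible projective variety, and let $Y=f(Z)$. For $x\in W^P$, the following are equivalent:
\begin{enumerate}
\item $x\in I(Y)$;
\item $Y$ meets $gX^x$ for every $g\in G$;
\item $f^*\sigma_x\cap[Z]\neq 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $I'$ be the set defined by (2). It is an order ideal. By properness, the set of $g$ for which $Y$ meets $gX^x$ is closed. Thus, for general $g$, the variety $Y$ meets $gX^x$ precisely when $x\in I'$. By Kleiman's theorem we may also assume that $Y\cap gX^x$ and $f^{-1}(gX^x)$ have pure codimension $\ell(x)$ in $Y$ and $Z$, for all $x\in I'$. Then $f^*\sigma_x\cap[Z]$ is a positive combination of the components of $f^{-1}(gX^x)$. Since $Z$ is projective, (2) and (3) are equivalent.

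Taking $Z=Y$, we see that $I'$ and $I(Y)$ have the same elements of length $\dim Y$, and that $I'$ has no longer ones. Suppose that $x\in I'$ and $\ell(x)<\dim Y$. Then $Y\cap gX^x$ is projective of positive dimension, so it is not contained in the affine variety $gC^x$. Hence it meets $gX^y$ for some $y>x$, and $y\in I'$. So all maximal elements of $I'$ have length $\dim Y$, which gives $I'=I(Y)$.
\end{proof}

\subsection{Vertex decomposability}

A join of two complexes is vertex decomposable if and only if both factors are \cite[Section 2]{PB}. In particular, adjoining or removing a least or greatest element of a poset preserves vertex decomposability.

The link of an element $y$ in $\Delta(Q)$ is the join $\Delta(Q_{<y})*\Delta(Q_{>y})$. The definition therefore gives the following rule.

\begin{Lemma}\label{L:adjoin}
Suppose that $Q\setminus\{y\}$, $Q_{<y}$ and $Q_{>y}$ are vertex decomposable of dimensions $D$, $D_1$ and $D_2$, where $D_1+D_2=D-2$. Then $Q$ is vertex decomposable of dimension $D$.
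\end{Lemma}

\subsection{The weak order}

Let $(W,S)$ be a finite Coxeter system with longest element $w_0$, positive roots $\Phi^+$, and simple roots $\alpha_s$. Put
\[
N(x)=\{\beta\in\Phi^+:\ x\beta<0\}.
\]
We call a product $av$ {\em reduced} if $\ell(av)=\ell(a)+\ell(v)$. By definition, $v\leq_L x$ if $x=av$ is reduced for some $a$; this implies $v\leq x$. We write $[v,w]_L$ for an interval of the weak order, and we equip it with the Bruhat order unless we say otherwise. Covers in the two orders are denoted by $\lessdot$ and $\lessdot_L$.

We use the following standard facts; see \cite[Chapters 1--4]{BB}.
\begin{enumerate}
\item[(W1)] We have $x\leq_L y$ if and only if $N(x)\subseteq N(y)$. The weak order is a lattice.
\item[(W2)] The product $av$ is reduced if and only if $N(a)\cap N(v^{-1})=\emptyset$. In that case, $N(av)=N(v)\sqcup v^{-1}N(a)$.
\item[(W3)] For $\beta\in\Phi^+$, we have $xs_\beta>x$ if and only if $x\beta>0$.
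\item[(W4)] We have $N(w_0x)=\Phi^+\setminus N(x)$, and $x\mapsto w_0x$ reverses both orders.
\item[(W5)] For $s\in S$, the maps $x\mapsto\max(x,xs)$ and $x\mapsto\min(x,xs)$ preserve the Bruhat order. This is the lifting property.
\end{enumerate}
We also use that $W^P=[e,w^P]_L$, where $w^P$ is the longest element of $W^P$. The next lemma goes back to \cite{BW88}.

\begin{Lemma}\label{L:shift}
If $av$ and $a'v$ are reduced, then $a\leq a'$ if and only if $av\leq a'v$. For $w\in W$ and $u=w^{-1}w_0$, the map $x\mapsto xu$ is an isomorphism $[e,w]_L\to[u,w_0]_L$ for both orders, and it increases length by $\ell(u)$.
\end{Lemma}

\begin{proof}
For the first claim, apply (W5) to the letters of a reduced word of $v$, one at a time. By (W4), $N(u^{-1})=\Phi^+\setminus N(w)$. So (W2) shows that $xu$ is reduced exactly when $x\leq_L w$. The second claim now follows from the first, together with (W1) and (W2).
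\end{proof}

\section{\textbf{Folding an interval of the weak order}}\label{S:folding}

The labelings of \cite{BW82,BW88} start from a reduced word for the greatest element, and our posets have no greatest element. We will instead shrink a weak interval step by step, sometimes from below and sometimes from above. This is in the spirit of the vertex decomposition of subword complexes \cite{KM}, which treats one simple reflection at a time.

\begin{Lemma}\label{L:fold}
\begin{enumerate}
\item Suppose that $v\lessdot_L v'\leq_L w$. There is an order preserving map
\[
\varphi:[v,w]_L\longrightarrow[v',w]_L
\]
that fixes $[v',w]_L$ pointwise and satisfies $x\lessdot\varphi(x)$ for all other $x$. If $v'=rv$ with $r\in S$, and $x=av$, then $\varphi(x)=\max(a,ar)\,v$, and this product is reduced.
\item Suppose that $v\leq_L w'\lessdot_L w$. There is an order preserving map
\[
\psi:[v,w]_L\longrightarrow[v,w']_L
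\]
that fixes $[v,w']_L$ pointwise and satisfies $\psi(x)\lessdot x$ for all other $x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Define $\varphi$ by the stated formula. Put $\beta=v^{-1}\alpha_r$, so that $N(v')=N(v)\cup\{\beta\}$. For $x=av\in[v,w]_L$ we have $x\beta=a\alpha_r$. Hence $x\in[v',w]_L$ if and only if $ar<a$, and in that case $\varphi(x)=x$.

Suppose that $ar>a$. Then $x\beta>0$, so $\varphi(x)=arv=xs_\beta>x$ by (W3). Since $\ell(arv)\leq\ell(x)+1$, equality holds. Thus $x\lessdot\varphi(x)$, and both $(ar)v$ and $av'$ are reduced. In particular, $v'\leq_L\varphi(x)$.

We check that $\varphi(x)\leq_L w$. Since $v'^{-1}=s_\beta v^{-1}$, (W2) gives
\[
N(\varphi(x))=N(v')\sqcup s_\beta\big(v^{-1}N(a)\big).
\]
The first set lies in $N(w)$. Let $\gamma\in v^{-1}N(a)\subseteq N(x)$, and write the positive root $s_\beta\gamma$ as $\gamma-c\beta$. If $c\leq0$, then $w(\gamma-c\beta)<0$, because $\gamma,\beta\in N(w)$. If $c>0$, then $x(\gamma-c\beta)<0$, because $x\gamma<0$ and $x\beta>0$; so $s_\beta\gamma\in N(x)\subseteq N(w)$. This proves that $N(\varphi(x))\subseteq N(w)$.

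Finally, $\varphi$ preserves the Bruhat order by (W5) and Lemma~\ref{L:shift}.

(2) Apply (1) to $w_0w\lessdot_L w_0w'\leq_L w_0v$, and use (W4).
\end{proof}

\begin{Example}
Let $W=S_3$, with generators $s,t$, and let $w=w_0$. For $(v,v')=(e,s)$, the map $\varphi$ sends $e,t,st$ to $s,ts,sts$. For $(v,v')=(s,ts)$, it sends $s$ to $ts$, which is right multiplication by the nonsimple reflection $sts$.
\end{Example}

The following lemma will guarantee that one of the two maps can always be used.

\begin{Lemma}\label{L:meet}
If $w'\lessdot_L w$, then $[e,w]_L\setminus[e,w']_L$ is closed under meets in the weak order.
\end{Lemma}

\begin{proof}
The isomorphism $x\mapsto xu$ of Lemma~\ref{L:shift} takes $w'$ to an element covered by $w_0$, that is, to $w_0t$ for some $t\in S$. We have $N(w_0t)=\Phi^+\setminus\{\alpha_t\}$. So the image of our set is $\{z:\ z\geq_L u \text{ and } z\geq_L t\}$, which is closed under meets.
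\end{proof}

\begin{Lemma}\label{L:principal}
Every lower Bruhat interval $[e,y]$ is hereditarily pure.
\end{Lemma}

\begin{proof}
Compose the maps $\psi$, with $v=e$, along a saturated weak chain from $w_0$ down to $w$. The result is an order preserving retraction $\bar\psi:W\to[e,w]_L$ with $\bar\psi(x)\leq x$. Hence $\bar\psi(y)$ is the greatest element of $[e,y]_w$.
\end{proof}

For a hereditarily pure ideal $I$, let $d_I(w)$ be the common length of the maximal elements of $I_w$. We call $(I,b,v,w)$ {\em admissible} if $I$ is hereditarily pure, $b\in I\cap[v,w]_L$, and every maximal element of $I_w$ lies in $[v,w]_L$. In that case we put
\[
\Pi(I,b,v,w)=\{x\in I\cap[v,w]_L:\ x\geq b\}.
\]
By Lemma~\ref{L:principal}, the quadruple $([e,y],b,v,w)$ is admissible whenever $b\leq y$ are two elements of $[v,w]_L$. For it, $d_{[e,y]}(w)=\ell(y)$.

\begin{Theorem}\label{T:main}
If $(I,b,v,w)$ is admissible, then $\Pi(I,b,v,w)$ is vertex decomposable of dimension $d_I(w)-\ell(b)$.
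\end{Theorem}

\section{\textbf{Proofs}}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:main}]
Write $\Pi=\Pi(I,b,v,w)$, $d=d_I(w)$ and $D=d-\ell(b)$. We use induction on $|\Pi|+\ell(w)-\ell(v)$, for all admissible quadruples at once.

Every element of $\Pi$ lies below a maximal element of $I_w$, and that element belongs to $\Pi$. So if $\Pi=\{b\}$, then $D=0$ and we are done. Assume that $\Pi\neq\{b\}$; then $b\neq w$. Let $v^*$ be the meet, in the weak order, of the maximal elements of $I_w$. By admissibility, $v\leq_L v^*$.

\medskip
\noindent\textbf{Case 1: $v^*\neq v$.}
Choose $v'$ with $v\lessdot_L v'\leq_L v^*$, and let $\varphi$ be as in Lemma~\ref{L:fold}. Put $\Pi^+=\Pi\cap[v',w]_L$. The map $\varphi$ fixes the maximal elements of $I_w$ and preserves order, so $\varphi(\Pi)\subseteq\Pi^+$. For $y\in\Pi$, the quadruple $(I,\varphi(y),v',w)$ is admissible, and
\begin{equation}\label{E:upper}
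\{z\in\Pi^+:\ z\geq y\}=\Pi(I,\varphi(y),v',w).
\end{equation}
By induction, this poset is vertex decomposable of dimension $d-\ell(\varphi(y))$.

Take $y=b$ in (\ref{E:upper}). If $b\in\Pi^+$, then $\Pi^+$ has dimension $D$. Otherwise it has dimension $D-1$, and $b$ lies below all of its elements. In both cases, $\Pi^+\cup\{b\}$ is vertex decomposable of dimension $D$.

Now adjoin the remaining elements of $\Pi$ one at a time, in order of weakly increasing length. Let $y$ be the element being adjoined.
\begin{itemize}
\item The elements above $y$ that are already present form the poset (\ref{E:upper}). It is vertex decomposable of dimension $d-\ell(y)-1$.
\item All elements of $\Pi$ below $y$ are already present. Together with $y$ they form the poset $\Pi([e,y],b,v,w)$. This is a proper subset of $\Pi$, since it omits $\varphi(y)$. By induction, $\Pi_{<y}$ is vertex decomposable of dimension $\ell(y)-\ell(b)-1$.
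\end{itemize}
The two dimensions add up to $D-2$. So Lemma~\ref{L:adjoin} applies at every step, and $\Pi$ is vertex decomposable of dimension $D$.

\medskip
\noindent\textbf{Case 2: $v^*=v$.}
Choose $w'$ with $b\leq_L w'\lessdot_L w$, and let $\psi$ be as in Lemma~\ref{L:fold}. Since $v^*=v\leq_L w'$, Lemma~\ref{L:meet} shows that some maximal element of $I_w$ lies in $[e,w']_L$. Hence $I_{w'}$ contains an element of length $d$. By hereditary purity, all maximal elements of $I_{w'}$ have length $d$. They are therefore maximal in $I_w$, so they lie in $[v,w']_L$. Thus $(I,b,v,w')$ is admissible, and by induction
\[
\Pi^-=\Pi\cap[v,w']_L=\Pi(I,b,v,w')
\]
is vertex decomposable of dimension $D$.

Adjoin the elements of $\Pi\setminus\Pi^-$ one at a time, in order of weakly decreasing length. Let $y$ be the element being adjoined.
\begin{itemize}
\item All elements of $\Pi$ above $y$ are already present. Together with $y$ they form the poset $\Pi(I,y,v,w)$. This is a proper subset of $\Pi$, since it omits $b$. By induction, $\Pi_{>y}$ is vertex decomposable of dimension $d-\ell(y)-1$.
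\item The elements below $y$ that are already present are those in $\Pi^-$. For $z\in[v,w']_L$ we have $z\leq y$ if and only if $z\leq\psi(y)$. In particular $b\leq\psi(y)$, and these elements form the poset $\Pi([e,\psi(y)],b,v,w')$. By induction, it is vertex decomposable of dimension $\ell(y)-1-\ell(b)$.
\end{itemize}
Again the dimensions add up to $D-2$, and Lemma~\ref{L:adjoin} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:combinatorial}]
If $I$ is hereditarily pure, then $(I,e,e,w)$ is admissible and $I_w=\Pi(I,e,e,w)$. So (1) implies (2), and (2) implies (3).

Let $y$ be a maximal element of $I_w$. Theorem~\ref{T:main}, applied to $([e,y],e,e,w)$, gives a maximal chain of $I_w$ with $\ell(y)+1$ elements. Hence purity of $\Delta(I_w)$ forces all such $y$ to have the same length, and (3) implies (1).
\end{proof}

We now verify the hypothesis for irreducible varieties.

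\begin{Proposition}\label{P:pure}
If $Y\subseteq G/B$ is closed and irreducible, then $I(Y)$ is hereditarily pure.
\end{Proposition}

\begin{proof}
Fix $w\in W$, and choose a reduced word $s_1\cdots s_k$ for $u=w^{-1}w_0$. Let $\pi_j:G/B\to G/P_{s_j}$ be the $\mathbb P^1$-bundle attached to $s_j$. Define
\[
Y_0=Y,\qquad Y_j=\pi_j^{-1}(\pi_j(Y_{j-1}))\quad(1\leq j\leq k).
\]
Each $Y_j$ is closed and irreducible. It meets $gX^z$ if and only if $Y_{j-1}$ meets $g\,\pi_j^{-1}(\pi_j(X^z))=gX^{\min(z,zs_j)}$. By Lemma~\ref{L:support},
\begin{equation}\label{E:step}
z\in I(Y_j)\iff\min(z,zs_j)\in I(Y_{j-1}).
\end{equation}
Put $u_j=s_{j+1}\cdots s_k$, so that $u_0=u$ and $u_k=e$. Repeated use of (\ref{E:step}) shows that, whenever $au_j$ is reduced,
\begin{equation}\label{E:steps}
au_j\in I(Y_k)\iff a\in I(Y_j).
\end{equation}

We claim that every maximal element $z$ of $I(Y_k)$ satisfies $z\geq_L u$. If not, there is $j\geq1$ with $z\geq_L u_j$ and $z\not\geq_L u_{j-1}$. Write $z=au_j$. Lemma~\ref{L:fold}(1), applied to $u_j\lessdot_L u_{j-1}\leq_L w_0$, shows that $(as_j)u_j$ is reduced and covers $z$. We have $a\in I(Y_j)$ by (\ref{E:steps}), so $as_j\in I(Y_j)$ by (\ref{E:step}). Using (\ref{E:steps}) again, we get $as_ju_j\in I(Y_k)$. This contradicts the maximality of $z$ and proves the claim.

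By Lemma~\ref{L:shift} and (\ref{E:steps}), the map $x\mapsto xu$ is an isomorphism from $I(Y)_w$ onto $I(Y_k)\cap[u,w_0]_L$. By the claim, the latter poset has the same maximal elements as $I(Y_k)$, and these have length $\dim Y_k$. So every maximal element of $I(Y)_w$ has length $\dim Y_k-k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:geometric}]
The preimage $\widetilde Y$ of $Y$ in $G/B$ is closed and irreducible. For $x\in W^P$, the preimage of $X^x\subseteq G/P$ is $X^x\subseteq G/B$. So Lemma~\ref{L:support} gives
\[
I(Y)=I(\widetilde Y)\cap W^P=I(\widetilde Y)_{w^P}.
\]
By Proposition~\ref{P:pure} and Theorem~\ref{T:main}, this poset is vertex decomposable. Its dimension is the length of its maximal elements, which is $\dim Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:applications}]
By Lemma~\ref{L:support}, each poset is $I(f(Z))$ for a suitable morphism $f$.

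For (1), take the diagonal $G/P\to(G/P)^k$. For (2), let $r$ be the rank of $E$, and choose $N\geq r+\dim Z$ sections that generate $E$. They define a map to the Grassmannian of rank $r$ quotients of an $N$-dimensional space. The Schubert classes pull back to the stated determinants by Giambelli's formula. The determinants of all other partitions vanish, since either $\lambda_1>r$ or $|\lambda|>\dim Z$. For (3), take the evaluation map to $(G/P)^k$ from the projective moduli space of $k$-pointed genus zero stable maps of the given class, which is irreducible \cite{KP}.
\end{proof}

\section{\textbf{Final remarks}}\label{S:final}

We finish with the topology of the upper intervals of a Schubert support. The last assertion below is obtained as in \cite{Can}, from the theorem of Danaraj and Klee \cite{DK}: a pure shellable complex in which every face of codimension one lies in at most two facets is a ball or a sphere.

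\begin{Theorem}\label{T:topology}
Let $Y\subseteq G/P$ be closed and irreducible of dimension $d$. Let $I=I(Y)$, and let $b\in I$ satisfy $\ell(b)<d$.
\begin{enumerate}
\item The complex $\Delta(I_{>b})$ is homotopy equivalent to a wedge of spheres of dimension $d-\ell(b)-1$.
\item Any two maximal elements of $I$ above $b$ are joined by a sequence of maximal elements in which consecutive terms cover a common element of $I_{\geq b}$.
\item The complex $\Delta(I_{>b})$ is contractible unless $b\geq_L v^*$, where $v^*$ is the weak order meet of the maximal elements of $I$.
\item If every element of $I_{\geq b}$ of length $d-1$ has at most two covers in $I$, then $\Delta(I_{>b})$ is homeomorphic to a ball or a sphere.
\end{enumerate}
\end{Theorem}

\begin{proof}
We have $I_{\geq b}=\Pi(I(\widetilde Y),b,e,w^P)$. By Theorem~\ref{T:main}, $\Delta(I_{>b})$ is pure and shellable of dimension $d-\ell(b)-1$. This gives (1). It also gives (2), because a pure shellable complex is connected in codimension one.

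For (3), compose the maps $\varphi$, with $w=w^P$, along a saturated weak chain from $e$ to $v^*$. The composite $\bar\varphi$ preserves order and fixes the maximal elements of $I$, so it maps $I$ to itself. If $b\not\geq_L v^*$, then $\bar\varphi(b)>b$. The inequalities $z\leq\bar\varphi(z)\geq\bar\varphi(b)$ then contract $\Delta(I_{>b})$ to a point.

For (4), recall that a Bruhat interval of length two has two middle elements in $W$, hence at most two in $W^P$. Together with the hypothesis, this shows that every face of codimension one lies in at most two facets.
\end{proof}

\begin{Example}
Hereditary purity is strictly stronger than vertex decomposability. In $S_4$, the ideal $I$ generated by $s_1s_2$ and $s_2s_3$ is vertex decomposable, since $\Delta(I\setminus\{e\})$ is a path. For $w=w_0s_2$, however, $I_w=\{e,s_1,s_3,s_2s_3\}$ has maximal elements $s_1$ and $s_2s_3$. By Proposition~\ref{P:pure}, no irreducible surface in $GL_4/B$ has class $p[X_{s_1s_2}]+q[X_{s_2s_3}]$ with $p,q>0$.
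\end{Example}

\begin{Remark}
Our argument has three limitations. First, it produces a shelling but not an edge labeling, and we do not know whether $I(Y)$ with a greatest element adjoined is always lexicographically shellable. Second, it uses the longest element, so it does not cover Kac-Moody flag varieties. Third, it concerns flag varieties only: it does not contain the theorem of \cite{Can} on the rook monoid, and it makes no claim about other Renner monoids.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BB} A. Bj\"orner and F. Brenti, {\em Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BW82} A. Bj\"orner and M. Wachs, Bruhat order of Coxeter groups and shellability, {\em Adv. Math.} 43 (1982), 87--100.

\bibitem{BW88} A. Bj\"orner and M. Wachs, Generalized quotients in Coxeter groups, {\em Trans. Amer. Math. Soc.} 308 (1988), 1--37.

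\bibitem{BW97} A. Bj\"orner and M. Wachs, Shellable nonpure complexes and posets II, {\em Trans. Amer. Math. Soc.} 349 (1997), 3945--3975.

\bibitem{Brion} M. Brion, Multiplicity-free subvarieties of flag varieties, {\em Contemp. Math.} 331 (2003), 13--23.

\bibitem{Can} M. B. Can, The rook monoid is lexicographically shellable, arXiv:1001.5104.

\bibitem{CCLMZ} F. Castillo, Y. Cid-Ruiz, B. Li, J. Monta\~no and N. Zhang, When are multidegrees positive?, {\em Adv. Math.} 374 (2020), 107382.

\bibitem{DK} G. Danaraj and V. Klee, Shellings of spheres and polytopes, {\em Duke Math. J.} 41 (1974), 443--451.

\bibitem{DIW} F. D. J. Dunstan, A. W. Ingleton and D. J. A. Welsh, Supermatroids, in {\em Combinatorics (Oxford, 1972)}, 72--122.

\bibitem{Edelman} P. H. Edelman, The Bruhat order of the symmetric group is lexicographically shellable, {\em Proc. Amer. Math. Soc.} 82 (1981), 355--358.

\bibitem{HHMWW} D. Huang, J. Huh, M. Micha{\l}ek, B. Wang and S. Wang, Realizations of homology classes and projection areas, arXiv:2505.08881.

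\bibitem{KP} B. Kim and R. Pandharipande, The connectedness of the moduli space of maps to homogeneous spaces, in {\em Symplectic Geometry and Mirror Symmetry}, World Scientific, 2001, 187--201.

\bibitem{Kleiman} S. L. Kleiman, The transversality of a general translate, {\em Compositio Math.} 28 (1974), 287--297.

\bibitem{KM} A. Knutson and E. Miller, Subword complexes in Coxeter groups, {\em Adv. Math.} 184 (2004), 161--176.

\bibitem{Proctor} R. A. Proctor, Classical Bruhat orders and lexicographic shellability, {\em J. Algebra} 77 (1982), 104--126.

\bibitem{PB} J. S. Provan and L. J. Billera, Decompositions of simplicial complexes related to diameters of convex polyhedra, {\em Math. Oper. Res.} 5 (1980), 576--594.

\end{thebibliography}
\end{document}
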